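\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\GL{\mathrm{GL}}
\def\SO{\mathrm{SO}}
\def\Mp{\mathrm{Mp}}
\def\Jac{\operatorname{Jac}}
\def\Ato{\mathrm{Ato}}
\def\gp{\mathrm{gp}}
\def\np{\mathrm{np}}
\def\op{\mathrm{op}}
\def\triv{\mathrm{triv}}
\def\mE{\mathcal{E}}
\def\mS{\mathcal{S}}
\def\mT{\mathcal{T}}
\def\eps{\varepsilon}
\def\into{\hookrightarrow}
\def\bt{\mathbf{t}}

\title{A Short Construction of Local Arthur Packets\\ for Metaplectic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
J.~Chen has described the Arthur packets of $p$-adic metaplectic groups by extended multi-segments. We give a short proof of this theorem. In the central case we compute the multiplicity of each irreducible representation directly, without M\oe glin's recursion formula or her analysis of its terms. The same tools give the reduction to good parity, multiplicity one, and the Adams conjecture for large orthogonal groups.
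\end{abstract}

\tableofcontents

\section{Introduction}

\subsection*{Overview}

Throughout, $F$ is a $p$-adic field. W.-W.~Li \cite{Li24} attached to each Arthur parameter $\psi$ of $\Mp(2n)$ a multi-set $\Pi_\psi$ of unitary genuine representations, by means of endoscopic character relations. J.~Chen \cite{Che26} determined its members, extending the constructions of M\oe glin \cite{Moe06,Moe09} and Atobe \cite{Ato22} for classical groups.

The hard case in \cite{Che26} is that of a non-negative parameter with discrete diagonal restriction (DDR). There the packet is written as an alternating sum of induced representations, and the cancellations in this sum are worked out. This takes M\oe glin's ``key proposition'' and a long case analysis \cite[\S\S4.3, 5, 9]{Che26}, together with irreducibility results imported from orthogonal groups by theta correspondence. We know of no other proof; the later paper \cite{HLL26} quotes this one.

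We replace all of that by the induction in \S\ref{sec:ddr}, and we reprove the four theorems stated in the introduction of \cite{Che26}. The first is the main one.

\begin{theorem}[Theorem \ref{thm:gp}]\label{thm:A}
For $\psi$ of good parity, $\pi_\Ato(\psi,\eps)$ is the direct sum of the $\pi(\mE)$ over the extended multi-segments $\mE$ of $\psi$ with $\eps_\mE=\eps$.
\end{theorem}

\begin{theorem}[Proposition \ref{prop:np}]\label{thm:B}
Let $\psi=\psi_\np\oplus\psi_\gp\oplus\psi_\np^\vee$, where $\psi_\gp$ collects the summands of good parity. Then $\tau_{\psi_\np}\rtimes\pi$ is irreducible for each $\pi\in\Pi_{\psi_\gp}$, and these representations make up $\Pi_\psi$.
\end{theorem}

\begin{theorem}[Corollary \ref{cor:mf}]\label{thm:C}
No representation occurs twice in $\Pi_\psi$.
\end{theorem}

\begin{theorem}[\S\ref{sec:adams}]\label{thm:D}
Let $\pi\in\Pi_\psi$, and let $V$ be the split quadratic space of discriminant $1$ and dimension $2n+1+\alpha$. For even $\alpha\gg0$, the theta lift of $\pi$ to $\mathrm O(V)$ lies in the packet of $\psi_\alpha=\psi\oplus\triv\otimes r(1)\otimes r(\alpha)$.
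\end{theorem}

We do not assume the description of the packets of classical groups. From that theory we take only the sign \eqref{eq:sign}, which underlies Atobe's normalization and is also used in \cite{Che26}. Apart from its role in the foundations recalled in \S\ref{sec:prelim}, theta correspondence enters only in Theorem \ref{thm:D}. We do not treat the supplementary results of \cite{Che26}, namely the extended multi-segment of the theta lift and the non-vanishing criterion.

\subsection*{Idea of the proofs}

Let $\psi$ be a non-negative DDR, with blocks $(\rho,A,B)$.
\begin{enumerate}
\item[(1)] The infinitesimal character and the vanishing of certain Jacquet modules force the Langlands data of a non-tempered member of $\Pi_\psi$ to contain a segment $[B,-A]_\rho$. Removing this segment preserves multiplicities and shortens the block.
\item[(2)] A tempered member has no such segment, so we create one. By unitary induction we insert two blocks of length one just above $(\rho,A,B)$. Then we lower one of them from $A+1$ to $B$. Multiplicities are preserved, and the segment $[B,-A]_\rho$ has now appeared and can be removed.
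\end{enumerate}
Step (2) is the main new point. Moving one block through another is related to Xu's change of order \cite{Xu21}. The removal of $[B,-A]_\rho$, the use of extended cuspidal supports, and the passage from separated blocks to arbitrary ones are ideas of M\oe glin; for the last we follow \cite{Ato22,Che26}. The cancellation of root numbers in Proposition \ref{prop:ops}(1) was observed in \cite{Che26}. Our proof of Theorem \ref{thm:D} follows the plan of \cite{Moe11,Che26}, with a different treatment of discrete series.

\subsection*{Organization}

The quoted results are collected in \S\ref{sec:prelim}. One lemma on socles is proved in \S\ref{sec:der}, and three operations on packets are set up in \S\ref{sec:ops}. The core of the paper is \S\ref{sec:ddr}. General parameters are treated in \S\ref{sec:general}, and the Adams conjecture in \S\ref{sec:adams}.

\section{Notations and preliminaries}\label{sec:prelim}

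Representations have finite length, and those of $\Mp(2n)$ are genuine. We use the eightfold cover and the conventions of \cite{Li24}. Equalities and inequalities of representations are meant in Grothendieck groups. We write $m(\pi,X)$ for the multiplicity of $\pi$ in $X$.

\subsection{Generalized segments}

A \emph{letter} is a representation $c=\rho|\cdot|^x$, where $\rho$ is an irreducible unitary cuspidal representation of some $\GL(d)$ and $x$ is real. We write just $x$ when $\rho$ is understood. For a representation $\tau$ of $\GL(N)$, let $\Jac_c\tau$ and $\Jac_c^\op\tau$ be the coefficients of $c\otimes(\cdot)$ and $(\cdot)\otimes c$ in its Jacquet modules. Both obey the Leibniz rule for products. For $\Mp(2n)$ and split $\SO(2n+1)$, define $\Jac_c$ in the same way.

For a sequence of letters $w=(c_1,\dots,c_k)$ put $\Jac_w=\Jac_{c_k}\circ\cdots\circ\Jac_{c_1}$. We call $w$ a \emph{word of} $X$ if $\Jac_wX\ne0$. A word of $\tau$ is \emph{full} if it exhausts the cuspidal support of $\tau$. A subword is any subsequence.

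The \emph{segment} $\Sigma=[x,y]_\rho$ is the sequence of letters running monotonically from $x$ to $y$ in steps of $\pm1$. Its \emph{tails} are the segments $[z,y]_\rho$ with $z\in\Sigma$, and a tail is proper if $z\neq x$. We also write $\Sigma$ for the irreducible representation whose only full word is $\Sigma$. We use the following facts \cite{Zel80,KL12}.

\begin{enumerate}
\item[(Z1)] Every other irreducible representation with the same cuspidal support as $\Sigma$ has a proper tail of $\Sigma$ as a word. (It corresponds to an orientation of the path $\Sigma$; cut at the last reversed edge.) A product of pairwise unlinked segments running in the same direction is irreducible, and its factors commute.
\item[(Z2)] A rectangular matrix of letters, increasing by $1$ along rows and decreasing by $1$ down columns, defines an irreducible representation, called a \emph{generalized segment}. Its full words, with multiplicity, are the orderings of the entries in which each entry comes after those above it and those to its left.
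\end{enumerate}

\subsection{Metaplectic groups}

The next facts hold for $\Mp(2n)$ \cite{HM10,BJ13}, just as for $\SO(2n+1)$.

\begin{enumerate}
\item[(J1)] We have $\tau\rtimes\pi=\tau^\vee\rtimes\pi$ and
\[\Jac_c(\tau\rtimes\pi)=\Jac_c\tau\rtimes\pi+\Jac^\op_{c^\vee}\tau\rtimes\pi+\tau\rtimes\Jac_c\pi.\]
In the three terms we say that $c$ comes from the left of $\tau$, from the right of $\tau$, or from $\pi$. The operators $\Jac_c$ and $\Jac_{c'}$ commute unless $c'=c|\cdot|^{\pm1}$.
\item[(J2)] If $w$ is a word of an irreducible $\pi$, then $\pi\into\tau\rtimes\pi'$ for some irreducible $\tau,\pi'$ such that the cuspidal support of $\tau$ consists of the letters of $w$.
\item[(J3)] Each irreducible $\pi$ is the unique irreducible subrepresentation
\[L(\Delta_1,\dots,\Delta_k;\pi_0)\into\Delta_1\times\cdots\times\Delta_k\rtimes\pi_0\]
of a unique standard module. Here $\pi_0$ is tempered and $\Delta_j=[x_j,-y_j]_{\rho_j}$ with $-y_j\le x_j<y_j$. The $\Delta_j$ may be put in any order in which the lower of two linked segments comes first. In particular, any $\Delta_j$ with maximal $y_j$ may be put first.
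\end{enumerate}

\subsection{Arthur parameters}

Write $\psi=\bigoplus_{i\in I}\rho_i\otimes r(a_i)\otimes r(b_i)$, with repetitions allowed, where $r(a)$ is the irreducible representation of $\mathrm{SL}(2,\mathbb C)$ of dimension $a$. The $i$-th summand is the \emph{block} $(\rho_i,A_i,B_i)$, where
\[a_i=A_i+B_i+1,\qquad b_i=A_i-B_i+1.\]
We call $b_i$ its length, and abbreviate a block $(\rho,c,c)$ to $(c)$. A block has \emph{good parity} if it is symplectic, and $\psi$ has good parity if all its blocks do. Let $\tau_\psi$ be the product, over the blocks, of the generalized segments
\[\begin{bmatrix}B_i&\cdots&A_i\\ \vdots&&\vdots\\ -A_i&\cdots&-B_i\end{bmatrix}_{\rho_i}.\]
It is irreducible and unitary. Let $\lambda(\psi)$ be its cuspidal support.

We call $\psi$ \emph{separated} if all $B_i\ge0$ and, for each $\rho$, the intervals $[B_i,A_i]$ with $\rho_i=\rho$ are disjoint. A \emph{non-negative DDR} is a separated parameter of good parity.

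\subsection{Arthur packets}

Let $S\Theta_\psi$ be Arthur's stable character of $\SO(2n+1)$. Let $\mT$ be the spectral transfer from $\SO(2n'+1)\times\SO(2n''+1)$ to $\Mp(2n'+2n'')$. Suppose that $\psi$ has good parity. An element $s\in\{\pm1\}^I$ splits $\psi$ as $\psi'\oplus\psi''$, where $\psi''$ collects the blocks with $s_i=-1$. For $\eps\in\{\pm1\}^I$ put $\eps(s)=\prod_{s_i=-1}\eps_i$, and let $s_\psi=((-1)^{b_i-1})_i$. Define
\begin{equation}\label{eq:def}
T_{\psi,s}=\epsilon(\psi'')\,\mT(S\Theta_{\psi'}\otimes S\Theta_{\psi''}),\qquad
\pi(\psi,\eps)=2^{-|I|}\sum_s\eps(s_\psi s)\,T_{\psi,s}.
\end{equation}
The root number $\epsilon(\psi'')$ is the product of the $\epsilon(\rho_i\otimes r(a_i))^{b_i}$ over the blocks of $\psi''$. For self-dual $\rho$ there is a sign $\gamma_\rho$ such that
\begin{equation}\label{eq:root}
\epsilon(\rho\otimes r(a))=\epsilon(\rho)^a\gamma_\rho^{\,a-1},\qquad\epsilon(\rho)^2=\omega_\rho(-1),
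\end{equation}
where $\omega_\rho$ is the central character; moreover $\gamma_\triv=-1$ \cite[\S4.1]{Li24}.

We use the following results. Like the definition of the packets, they rest on Arthur's classification \cite{Art13,AGIKMS}.

\begin{enumerate}
\item[(E1)] \cite[\S4]{Li24} The distribution $T_{\psi,s}$ depends only on the image of $s$ in the component group $\mS_\psi$. Thus $\pi(\psi,\eps)=0$ unless $\eps$ agrees on equal blocks, that is, unless $\eps\in\mS_\psi^\vee$. Each $\pi(\psi,\eps)$ is a sum of irreducible unitary representations. For general $\psi$ one has $\pi(\psi,\eps)=\tau_{\psi_\np}\rtimes\pi(\psi_\gp,\eps)$. The packet $\Pi_\psi$ is the multi-set of constituents of $\sum_\eps\pi(\psi,\eps)$.
\item[(E2)] \cite{GS12,Luo20} Let $\phi$ run over the parameters with all $b_i=1$, and $\eta$ over $\mS_\phi^\vee$. Then $\pi(\phi,\eta)$ runs exactly once over the irreducible tempered representations.
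\item[(E3)] \cite[Theorem 3.1 and \S4]{FC24} For $c=\rho|\cdot|^x$,
\[\Jac_c\circ\,\mT=\mT\circ\big(\Jac_c\otimes1+\omega_\rho(-1)\,1\otimes\Jac_c\big).\]
Also $\mT$ commutes with $\tau\rtimes(\cdot)$ on the first factor, and does so up to $\omega_\tau(-1)$ on the second.
\item[(E4)] \cite[Chapter 2]{Art13}, \cite[\S6]{Xu17a} The stable standard characters $S\Theta_\phi$, for $\phi$ an L-parameter, form a basis of the stable virtual characters of $\SO(2n+1)$. The operators $\Jac_c$ preserve stability. Twisted transfer to $\GL(2n)$ is injective and turns $\Jac_c$ into $\Jac_c\Jac^\op_{c^\vee}$. It sends $S\Theta_\phi$ and $S\Theta_\psi$ to the twisted characters of the standard module of $\phi$ and of $\tau_\psi$. Here the outer involution acts on a standard module so as to fix the Whittaker functional, and acts on its Langlands quotient accordingly. Finally, $S\Theta_{\chi\oplus\psi\oplus\chi^\vee}=\tau_\chi\rtimes S\Theta_\psi$.
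\end{enumerate}

The L-parameter of $\pi=L(\Delta_1,\dots,\Delta_k;\pi(\phi_0,\eta))$ consists of the segments $\Delta_j$, their duals, and a segment $[c,-c]$ for each block $(c)$ of $\phi_0$. Let $\lambda(\pi)$ be the multi-set of all their letters.

\subsection{Atobe's normalization}\label{sec:ato}

For each $\rho$, fix a total order on the blocks with $\rho_i=\rho$. We require it to be \emph{admissible}: if $A_i>A_j$ and $B_i>B_j$, then $i\succ j$; and if one of these blocks has $B<0$, then $B_i>B_j$ already implies $i\succ j$.

Let $Z(\psi)$ be the set of pairs $j\prec i$ such that $a_j>a_i$, $b_i\not\equiv b_j\bmod2$, and $\max(b_i,b_j)$ is even. Put $z(\psi)=|Z(\psi)|$. Let $\eps^{\Ato}_i$ be $-1$ raised to the number of pairs containing $i$, and set
\[\pi_\Ato(\psi,\eps)=\pi(\psi,\eps\eps^\Ato).\]
Each pair in $Z(\psi)$ is split by $s_\psi$, so it is split by $s_\psi s$ exactly when it is not split by $s$. Therefore
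\begin{equation}\label{eq:ato}
\eps^\Ato(s_\psi s)=(-1)^{z(\psi')+z(\psi'')}.
\end{equation}
If $a_i$ is non-decreasing along the order, as for a separated parameter, then $Z(\psi)$ is empty and $\pi_\Ato=\pi$.

Choose integers $t_i\ge0$ such that the blocks $(\rho_i,A_i+t_i,B_i+t_i)$ form a separated parameter $\psi_\bt$, with the intervals in the given order. Return from $\psi_\bt$ to $\psi$ by lowering the blocks in increasing order, each one step at a time. To a step from $(\rho,A+1,B+1)$ to $(\rho,A,B)$ attach the operator $\Jac_{[B+1,A+1]_\rho}$, and let $D_\bt$ be the composite. For $\psi$ of good parity,
\begin{equation}\label{eq:sign}
D_\bt\,S\Theta_{\psi_\bt}=(-1)^{z(\psi)}S\Theta_\psi.
\end{equation}
We prove this up to sign in \S\ref{sec:ops}, and we quote the sign. It compares two actions of the outer involution on the irreducible representation $\tau_\psi$ of $\GL(2n)$. When all $B_i\ge0$, which is the only case used in \S\ref{sec:ddr}, it is due to M\oe glin and Waldspurger \cite[\S5]{MW06}; see \cite[\S5]{Xu17b}. For the general case see \cite[\S3]{Ato22}.

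\section{Derivatives and socles}\label{sec:der}

This section applies to $\Mp(2n)$ and to $\SO(2n+1)$. It adapts to segments a familiar argument on highest derivatives, due to Jantzen, M\'inguez and Atobe--M\'inguez; see \cite[\S3]{AM23}.

Fix a segment $\Sigma=[x,y]_\rho$ with $-y\notin\Sigma$. A representation $X$ is \emph{$\Sigma$-clean} if no proper tail of $\Sigma$ is a word of $X$. It is \emph{$\Sigma$-simple} if in addition $\Jac_\Sigma^2X=0$. Both properties pass to constituents.

Suppose that no tail of $\Sigma$ is a word of $\pi'$. Then
\begin{equation}\label{eq:leib}
\Jac_\Sigma(\Sigma^k\rtimes\pi')=k\,\Sigma^{k-1}\rtimes\pi'.
\end{equation}
To see this, expand by (J1). The letter $y$ cannot come from $\pi'$. Indeed, in a subword ending in $y$, the last run of consecutive letters is a tail, and it commutes with the earlier letters. Nor can $y$ come from the right of a copy of $\Sigma$, since $-y\notin\Sigma$. So it comes from the left of a copy, and that copy supplies all the letters.

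\begin{lemma}\label{lem:der}
Let $\pi$ be irreducible and $\Sigma$-clean, and let $k$ be maximal with $\Jac^k_\Sigma\pi\ne0$. Then $\Jac_\Sigma^k\pi=k!\,\pi'$ with $\pi'$ irreducible, and $\pi$ is the unique irreducible subrepresentation of $\Sigma^k\rtimes\pi'$.
\end{lemma}

\begin{proof}
If $\Jac_\Sigma\pi\ne0$, then (J2) and (Z1) give $\pi\into\Sigma\rtimes\pi_1$ with $\pi_1$ irreducible. We claim that $\pi_1$ is $\Sigma$-clean. Otherwise let $\Sigma'$ be the shortest tail that is a word of $\pi_1$. The same argument gives $\pi_1\into\Sigma'\rtimes\pi_2$. Since $\Sigma$ and $\Sigma'$ commute, the proper tail $\Sigma'$ is a word of $\pi$, a contradiction.

Repeating, we obtain $\pi\into\Sigma^k\rtimes\pi'$ for some $k$, where $\pi'$ is irreducible and has no tail of $\Sigma$ as a word. By \eqref{eq:leib}, $\Jac_\Sigma^k(\Sigma^k\rtimes\pi')=k!\,\pi'$, and one more $\Jac_\Sigma$ gives zero. By Frobenius reciprocity, every non-zero subrepresentation already accounts for all of $k!\,\pi'$.
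\end{proof}

\begin{corollary}\label{cor:mult}
Let $X$ be $\Sigma$-simple, and let $\pi,\pi'$ be irreducible representations with $\pi\into\Sigma\rtimes\pi'$. Then $m(\pi,X)=m(\pi',\Jac_\Sigma X)$.
\end{corollary}

\begin{proof}
For a constituent $\sigma$ of $X$, the lemma shows that $\Jac_\Sigma\sigma$ is zero or irreducible. If it equals $\pi'$, then $\sigma=\pi$ by uniqueness of the subrepresentation. The converse is Frobenius reciprocity.
\end{proof}

\section{Partial Jacquet modules of Arthur packets}\label{sec:ops}

In this section $\psi$ has good parity.

\subsection{Two constraints}

We say that a block $(\rho,A,B)$ \emph{covers} $\Sigma=[x,y]_\rho$ if $B\in\Sigma$ and $|y|\le A$. The next lemma is a form of \cite[Proposition 8.3]{Xu17b}.

\begin{lemma}\label{lem:word}
Let $w$ be a subword of $\Sigma=[x,y]_\rho$ ending in $y$. Suppose that $w$ is a word of $\tau_\psi$, of $S\Theta_\psi$, or of a member of $\Pi_\psi$. Then some block $j$ covers $\Sigma$ and $w$ contains $[B_j,y]_\rho$. In particular, a single letter can be a word only if it is $\rho_j|\cdot|^{B_j}$ for some $j$.
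\end{lemma}

\begin{proof}
By (E4), words of $S\Theta_\psi$ are words of $\tau_\psi$. By (E1), a word of a member of $\Pi_\psi$ is a word of some $T_{\psi,s}$. By (E3) it is then a shuffle of words of $\tau_{\psi'}$ and $\tau_{\psi''}$, hence a word of $\tau_\psi$. Now the factor of $\tau_\psi$ that supplies $y$ supplies a strictly monotone word. By (Z2), this word is an initial part of its first row or first column.
\end{proof}

\begin{lemma}\label{lem:inf}
If $\pi\in\Pi_\psi$, then $\lambda(\pi)=\lambda(\psi)$. If $\sigma\le\tau\rtimes\pi$ with $\sigma,\tau,\pi$ arbitrary irreducible representations, then $\lambda(\sigma)$ is the sum of $\lambda(\pi)$ and the cuspidal supports of $\tau$ and $\tau^\vee$.
\end{lemma}

\begin{proof}
For irreducible $\pi$, choose $w$ such that $\Jac_w\pi$ contains a cuspidal representation $\pi_c$, and put $\lambda'(\pi)=w+w^\vee+\lambda(\pi_c)$. This depends only on the cuspidal support of $\pi$, so the second assertion holds for $\lambda'$.

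If $\pi\in\Pi_\psi$, then $\pi_c$ occurs in some $\Jac_wT_{\psi,s}$. By (E3) and (E4), this is a linear combination of terms $\mT(S\Theta_{\phi'}\otimes S\Theta_{\phi''})$ in which the letters of $\phi'\oplus\phi''$ are $\lambda(\psi)-w-w^\vee$. By (E2) and (E3), such a term is a combination of standard modules with parameter $\phi'\oplus\phi''$. A standard module containing $\pi_c$ equals $\pi_c$. Hence $\lambda'(\pi)=\lambda(\psi)$.

In particular $\lambda'=\lambda$ on tempered representations of good parity. By (E1) and (J3), it follows that $\lambda'=\lambda$ in general.
\end{proof}

\subsection{Three operations}

\begin{proposition}\label{prop:ops}
Let $i=(\rho,A,B)$ be a block of $\psi$, and let $\eps\in\{\pm1\}^I$.
\begin{enumerate}
\item[(1)] Suppose that $B_j>A+1$ for all $j\succ i$. Let $\psi^+$ have $(\rho,A+1,B+1)$ in place of $i$, and let $\Sigma=[B+1,A+1]_\rho$. Then $\pi_\Ato(\psi^+,\eps)$ is $\Sigma$-simple, and
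\[\Jac_\Sigma\pi_\Ato(\psi^+,\eps)=\pi_\Ato(\psi,\eps).\]
\item[(2)] Suppose that $A>B\ge0$ and that no other block $(\rho,A_j,B_j)$ has $B_j\le B$ and $A_j\ge A$. Let $\psi^-$ have $(\rho,A-1,B+1)$ in place of $i$, and let $\Sigma=[B,-A]_\rho$. Then $\pi(\psi,\eps)$ is $\Sigma$-simple, and
\[\Jac_\Sigma\pi(\psi,\eps)=\pi(\psi^-,\eps).\]
If $b_i=2$, the block disappears, and the right side is read as $0$ when $\eps_i=-1$.
\item[(3)] For any block $(c)=(\rho,c,c)$ of good parity,
\[[c,-c]_\rho\rtimes\pi(\psi,\eps)=\sum_{\nu=\pm1}\pi\big(\psi\oplus(c)\oplus(c),(\eps,\nu,\nu)\big).\]
\end{enumerate}
\end{proposition}

\begin{proof}
We treat (1) and (2) together. Write $\psi_1$ for the larger parameter and $\psi_0$ for the smaller. Block $i$ is the only block of $\psi_1$ that covers $\Sigma$, and no block of $\psi_0$ does. In (2) this follows from the hypothesis. In (1), another covering block $j$ would have $A_j>A$ and $B<B_j\le A+1$, whereas admissibility gives $j\succ i$. By Lemma \ref{lem:word}, simplicity will therefore follow from the displayed formulas.

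By the same lemma and (Z2), removing $\Sigma$ from the left of $\tau_{\psi_1}$ and its dual from the right affects only block $i$. It deletes the two outer rows in case (1), and the two outer columns in case (2). The result is the irreducible representation $\tau_{\psi_0}$. So (E4) gives
\begin{equation}\label{eq:stable}
\Jac_\Sigma S\Theta_{\psi_1}=\pm S\Theta_{\psi_0}.
\end{equation}

In (1), the sign is $(-1)^{z(\psi_1)+z(\psi_0)}$. Indeed, choose $\bt$ for $\psi$ with $t_i\ge1$, and decrease $t_i$ by $1$ to get $\bt^+$ for $\psi^+$. The letters removed from the blocks $j\succ i$ are at least $A+3$, so $D_\bt=\Jac_\Sigma\circ D_{\bt^+}$. Now apply \eqref{eq:sign} to both parameters.

In (2), the sign is $+$. The standard module of $\tau_\psi$ is the product of the columns of its blocks. By hypothesis, no column is linked to $\Sigma$ and lower than it. So $\Sigma^\vee$ and $\Sigma$ may be taken as the two outer factors, with the standard module of $\tau_{\psi^-}$ between them. The Whittaker normalization is compatible with this induction. Hence $\tau_\psi$ is an equivariant quotient of $\Sigma^\vee\times\tau_{\psi^-}\times\Sigma$. By second adjointness, its Jacquet module contains $\Sigma\otimes\tau_{\psi^-}\otimes\Sigma^\vee$ with the normalized action on $\tau_{\psi^-}$.

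Next apply (E3) to $T_{\psi_1,s}$. By Lemma \ref{lem:word}, all of $\Sigma$ must come from the factor that contains block $i$. If $s_i=-1$, this introduces $\omega_\rho(-1)^{|\Sigma|}$, where the number of letters $|\Sigma|$ is $b_i$ in (1) and $a_i$ in (2). By \eqref{eq:root}, the root number changes by the same factor, so the two cancel. The formulas now follow from \eqref{eq:def}, together with \eqref{eq:ato} in case (1). If the block disappears, the sum over $s_i$ contributes the factor $(1+\eps_i)/2$.

For (3), sum \eqref{eq:def} over all four pairs of signs on the new blocks. The two unequal pairs contribute zero by (E1). The sum retains only those $s$ that equal $1$ on both new blocks. For these, (E3) and (E4) give $[c,-c]_\rho\rtimes T_{\psi,s}$.
\end{proof}

We record a special case of (1) and Lemma \ref{lem:der}.

\begin{corollary}\label{cor:temp}
Let $\pi(\phi,\eta)$ be irreducible and tempered, with $\phi$ of good parity. Suppose that $(c+1)$ occurs exactly once in $\phi$, where $c\ge0$. Let $\phi'$ have $(c)$ in its place, with the same sign. Then $\Jac_{c+1}\pi(\phi,\eta)=\pi(\phi',\eta)$. This vanishes exactly when $(c)$ occurs in $\phi$ and $\eta(c)\ne\eta(c+1)$. Otherwise $\pi(\phi,\eta)\into\rho|\cdot|^{c+1}\rtimes\pi(\phi',\eta)$.
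\end{corollary}

\section{Non-negative DDR}\label{sec:ddr}

\subsection{Extended multi-segments}

Let $\psi$ have good parity and a fixed admissible order. An \emph{extended multi-segment} of $\psi$ is a family $\mE=(l_i,\eta_i)_{i\in I}$ of integers $0\le l_i\le b_i/2$ and signs $\eta_i$. The sign $\eta_i$ is disregarded when $l_i=b_i/2$. Put
\[(\eps_\mE)_i=(-1)^{[b_i/2]+l_i}\eta_i^{b_i}.\]

\begin{remark}
As in \cite{Ato22}, the condition $\eps_\mE=\eps$ is imposed on each copy of a repeated block. This is also the condition that the proof in \cite[\S6.2]{Che26} yields. The product over the copies written in \cite[\S5.1]{Che26} should be replaced by it: for $\psi=(c)\oplus(c)$, that product is $1$ for both members of the packet, although their characters differ.
\end{remark}

For the rest of this section $\psi$ is a non-negative DDR. Define $\pi(\mE)$ by the following Langlands data. The segments are
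\[[B_i+k,-A_i+k]_{\rho_i}\qquad(i\in I,\ 0\le k<l_i).\]
The tempered part has the blocks $(\rho_i,c,c)$ for $B_i+l_i\le c\le A_i-l_i$, with signs $(-1)^{c-B_i-l_i}\eta_i$. Segments from different blocks with the same $\rho$ are nested. So $\pi(\mE)$ is the socle used in \cite{Ato22,Che26}, and $[B_i,-A_i]_{\rho_i}$ may be put first whenever $l_i>0$. Distinct $\mE$ have distinct Langlands data.

\begin{theorem}\label{thm:ddr}
For a non-negative DDR $\psi$, we have $\pi(\psi,\eps)=\bigoplus_{\eps_\mE=\eps}\pi(\mE)$.
\end{theorem}

We use induction on $N(\psi)=\sum_i(b_i-1)$, for all ranks at once. The case $N(\psi)=0$ is (E2). Assume that $N(\psi)>0$ and put $X=\pi(\psi,\eps)$. Let $S_\rho$ be the set of exponents in the segments $[B_i,A_i]$ with $\rho_i=\rho$. Then
\begin{equation}\label{eq:inf}
\lambda(\psi)=\sum_\rho\sum_{c\in S_\rho}[c,-c]_\rho.
\end{equation}

\subsection{Non-tempered constituents}\label{sec:nontemp}

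Let $\pi=L(\Delta_1,\dots,\Delta_k;\pi_0)\in\Pi_\psi$ with $k\ge1$, and let $\phi_0$ be the parameter of $\pi_0$. Arrange that $\Delta_1=[x,-C]_\rho$ has maximal $C$. We claim that $\Delta_1=[B_i,-A_i]_\rho$ for some $i$.

By Lemma \ref{lem:inf}, $\lambda(\pi)$ is given by \eqref{eq:inf}; in particular $\phi_0$ has good parity. No segment of the L-parameter of $\pi$ lies entirely above $C$. So for $c\ge C$, the number of its segments with top letter $\rho|\cdot|^c$ is the multiplicity of $c$ in $\lambda(\psi)$ minus that of $c+1$. This is $1$ if $c\in S_\rho$, and $0$ otherwise. Since $\Delta_1^\vee$ has top $C$, we get $B_i\le C\le A_i$ for some $i$, and $(c)$ with $c=C$ does not occur in $\phi_0$.

Suppose that $C<A_i$. Then exactly one segment has top $C+1$, and by maximality of $C$ it belongs to $\phi_0$. Corollary \ref{cor:temp} gives $\pi_0\into\rho|\cdot|^{C+1}\rtimes\pi_0'$. This letter commutes with every $\Delta_j$, because their exponents are less than $C$. Hence it is a word of $\pi$, and Lemma \ref{lem:word} gives $C+1=B_j$ for some block with $\rho_j=\rho$. This is impossible, as $B_i<C+1\le A_i$.

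Thus $C=A_i$. Now $\Delta_1$ is a word of $\pi$, and we apply Lemma \ref{lem:word} twice. The first letter $x<A_i$ is some $B_j$, so $x\le B_i$. Some block covers $\Delta_1$, and it can only be $i$, so $x\ge B_i$. This proves the claim.

It remains to count. Let $\pi$ be any irreducible representation whose Langlands data can begin with $\Sigma=[B_i,-A_i]_{\rho_i}$, and let $\pi'$ be obtained by deleting this segment. Then $\pi\into\Sigma\rtimes\pi'$. By Proposition \ref{prop:ops}(2) and Corollary \ref{cor:mult},
\[m(\pi,X)=m(\pi',\pi(\psi^-,\eps)).\]
Decreasing $l_i$ by $1$ is a bijection $\mE\mapsto\mE^-$ from the extended multi-segments of $\psi$ with $l_i>0$ to those of $\psi^-$. It deletes $\Sigma$ from the Langlands data and preserves $\eps_\mE$; if $b_i=2$, then $(\eps_\mE)_i=1$. By induction, the non-tempered constituents of $X$ are exactly the $\pi(\mE)$ with $\eps_\mE=\eps$ and some $l_i>0$, and each occurs once.

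\subsection{Tempered constituents}

By Lemma \ref{lem:inf} and \eqref{eq:inf}, a tempered member of $\Pi_\psi$ has the form $\pi(\phi,\eta)$ with $\phi=\bigoplus_\rho\bigoplus_{c\in S_\rho}(\rho,c,c)$. By Lemma \ref{lem:word}, it is killed by $\Jac_c$ for $B_i<c\le A_i$. So $\eta$ alternates along each block, by Corollary \ref{cor:temp}. In other words, the representation is $\pi(\mE)$ for some $\mE$ with all $l_i=0$.

Now let $\mE$ be any extended multi-segment with all $l_i=0$, and write $\pi=\pi(\mE)=\pi(\phi,\eta)$. We must show that $m(\pi,X)$ is $1$ if $\eps=\eps_\mE$, and $0$ otherwise.

Among the blocks of length at least two, choose $i=(\rho,A,B)$ with $A$ maximal. All letters and new blocks below belong to this $\rho$. The blocks above $i$ have length one. Raise each of them twice, starting from the top, in both $\psi$ and $\phi$. This does not change $N(\psi)$. Nor does it change $m(\pi,X)$, by Proposition \ref{prop:ops}(1) and Corollaries \ref{cor:temp} and \ref{cor:mult}. So we may assume that $A+1,A+2\notin S_\rho$.

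Put
\[u=(-1)^{A-B},\qquad\kappa=\eta(A)=u\eta_i,\qquad\Sigma_1=[A+1,B+1],\qquad\Sigma_2=[B,-A].\]

\paragraph{The packets.}
Let $\eps'$ be $\eps$ with $\eps_i$ replaced by $u\eps_i$. For $\nu=\pm1$ define
\begin{align*}
X_1^\nu&=\pi\big(\psi\oplus(A+1)\oplus(A+1),(\eps,\nu,\nu)\big),\\
X_2^\nu&=\pi\big(\psi\oplus(A+1)\oplus(A+2),(\eps,\nu,\nu)\big),\\
X_3^\nu&=\pi\big(\psi\oplus(B)\oplus(A+2),(\eps',u\nu,\nu)\big),\\
X_4^\nu&=\pi\big(\psi^-\oplus(B)\oplus(A+2),(\eps',u\nu,\nu)\big).
\end{align*}
In the first three parameters, order the two new blocks directly after $i$. This order stays admissible while the first new block is lowered from $A+1$ to $B$. The set $Z$ is empty for the first two parameters. For the third, it consists of the pair $i\prec(B)$ if $u=-1$, and is empty if $u=1$. Thus $X_3^\nu$ has the signs $(\eps,\nu,\nu)$ in Atobe's normalization. Proposition \ref{prop:ops} gives
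\[\Jac_{A+2}X_2^\nu=X_1^\nu,\qquad\Jac_{\Sigma_1}X_2^\nu=X_3^\nu,\qquad\Jac_{\Sigma_2}X_3^\nu=X_4^\nu,\]
where the middle identity uses part (1) once for each letter. In each identity, the representation on the left is simple for the segment applied to it. For $\Sigma_1$ this follows from Lemma \ref{lem:word}: only $(A+1)$ covers $\Sigma_1$ in the second parameter, and no block does in the third.

\paragraph{The representations.}
Define
\begin{align*}
\pi_1&=\pi\big(\phi\oplus(A+1)\oplus(A+1),(\eta,\kappa,\kappa)\big),\\
\pi_2&=\pi\big(\phi\oplus(A+1)\oplus(A+2),(\eta,\kappa,\kappa)\big).
\end{align*}
Let $\pi_4$ be obtained from $\pi(\phi,\eta)$ by replacing $(A)$ with $(A+2)$, keeping its sign $\kappa$. We claim that $\pi_3=\Jac_{\Sigma_1}\pi_2$ is irreducible and that
\begin{equation}\label{eq:chain}
\pi_2\into\rho|\cdot|^{A+2}\rtimes\pi_1,\qquad\pi_2\into\Sigma_1\rtimes\pi_3,\qquad\pi_3\into\Sigma_2\rtimes\pi_4.
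\end{equation}

The first embedding is Corollary \ref{cor:temp}. By that corollary and Proposition \ref{prop:ops}(3), $\Jac_{A+1}\pi_2$ is an irreducible summand of the unitary representation $[A,-A]\rtimes\pi_4$. Hence $[A+1,-A]$ is a word of $\pi_2$, that is, $\Jac_{\Sigma_2}\pi_3\ne0$.

Since $\eta$ alternates, $\Jac_c\pi_2=0$ for $B<c\le A$. Thus $\pi_2$ is $\Sigma_1$-clean. Likewise $\Jac_c\pi_4=0$ for $B<c\le A+1$, the blocks $(A)$ and $(A+1)$ being absent. So (J1) gives
\[\pi_3\le\Jac_{[A,B+1]}\big([A,-A]\rtimes\pi_4\big)=2\,\Sigma_2\rtimes\pi_4.\]
The right side is killed by $\Jac_{A+1}$, so $\pi_2$ is $\Sigma_1$-simple. Lemma \ref{lem:der} gives the irreducibility of $\pi_3$ and the second embedding.

Finally, no block of the parameter of $\pi_4$ covers $\Sigma_2$. By \eqref{eq:leib}, $\Jac_{\Sigma_2}(\Sigma_2\rtimes\pi_4)=\pi_4$. So only one constituent of $\Sigma_2\rtimes\pi_4$ survives $\Jac_{\Sigma_2}$, and by Frobenius reciprocity it is the socle. It is $\pi_3$, which proves \eqref{eq:chain}.

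\paragraph{The multiplicity.}
Let $\delta=[A+1,-A-1]$. Suppose that $\pi_1\le\delta\rtimes\sigma$ for a constituent $\sigma$ of $X$. As $\sigma$ is unitary, $\pi_1\into\delta\rtimes\sigma$. If $\sigma$ were not tempered, (J3) would give $\pi_1\into(\delta\times\Delta)\rtimes\sigma'$ with $\delta\times\Delta$ of negative central exponent. This contradicts Casselman's criterion for $\pi_1$. So $\sigma$ is tempered, and Proposition \ref{prop:ops}(3) shows that $\sigma=\pi$ and $m(\pi_1,\delta\rtimes\pi)=1$. Therefore
\[m(\pi,X)=m(\pi_1,\delta\rtimes X)=\sum_\nu m(\pi_1,X_1^\nu).\]
By \eqref{eq:chain} and Corollary \ref{cor:mult},
\[m(\pi_1,X_1^\nu)=m(\pi_2,X_2^\nu)=m(\pi_3,X_3^\nu)=m(\pi_4,X_4^\nu).\]

The parameter of $X_4^\nu$ is a non-negative DDR with smaller $N$. For this parameter, $\pi_4$ is attached to the extended multi-segment with all $l=0$ and with the signs $\eta_i$ on $(B)$, $-\eta_i$ on $(\rho,A-1,B+1)$, $\kappa$ on $(A+2)$, and $\eta_j$ elsewhere. By induction, $m(\pi_4,X_4^\nu)$ is $1$ if
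\[\nu=\kappa,\qquad u\nu=\eta_i,\qquad u\eps_i=(-1)^{[b_i/2]-1}(-\eta_i)^{b_i},\qquad\eps_j=(\eps_\mE)_j\quad(j\ne i),\]
and is $0$ otherwise. This includes the case $b_i=2$. The first two conditions are equivalent. Since $u=(-1)^{b_i-1}$, the third says that $\eps_i=(\eps_\mE)_i$. Summing over $\nu$ completes the proof of Theorem \ref{thm:ddr}. \qed

\section{Construction of Arthur packets}\label{sec:general}

\subsection{Good parity case}

Let $\psi$ have good parity, and choose $\bt$ as in \S\ref{sec:ato}. An extended multi-segment $\mE$ of $\psi$ is also one of $\psi_\bt$; as such we denote it by $\mE_\bt$. Define $\pi(\mE)=D_\bt\,\pi(\mE_\bt)$. The derivative along $[0,1]_\rho$ used in \cite{Ato22,Che26} equals $\Jac_1\circ\Jac_0$, so this agrees with their definition.

\begin{theorem}\label{thm:gp}
We have $\pi_\Ato(\psi,\eps)=\bigoplus_{\eps_\mE=\eps}\pi(\mE)$. The non-zero $\pi(\mE)$ are irreducible and pairwise distinct.
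\end{theorem}

\begin{proof}
Every step of $D_\bt$ satisfies the hypothesis of Proposition \ref{prop:ops}(1). So $D_\bt\,\pi(\psi_\bt,\eps)=\pi_\Ato(\psi,\eps)$, and the formula follows from Theorem \ref{thm:ddr}. By Lemma \ref{lem:der}, each step sends a member of the packet either to zero or to an irreducible representation that determines it.
\end{proof}

The theorem holds for every $\bt$. For completeness, we check that the labelling is also independent of this choice.

\begin{proposition}
The representation $\pi(\mE)$ does not depend on $\bt$.
\end{proposition}

\begin{proof}
It suffices to compare $\bt$ with some $\bt'\ge\bt$. The commutation rule in (J1) gives $D_{\bt'}=D_\bt\circ D'$, where $D'$ lowers $\psi_{\bt'}$ to $\psi_\bt$ through separated parameters. So let $\psi$, $\psi^+$, $i=(\rho,A,B)$ and $\Sigma$ be as in Proposition \ref{prop:ops}(1), with both parameters separated. Write $\mE^+$ for $\mE$ viewed on $\psi^+$. We show that $\sigma=\Jac_\Sigma\pi(\mE^+)$ equals $\pi(\mE)$, by induction on $N(\psi)$.

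If all $l_j=0$, apply Corollary \ref{cor:temp} repeatedly. Suppose that $l_j>0$. The two packets have the same size, so $\sigma\neq0$ and $\pi(\mE^+)\into\Sigma\rtimes\sigma$. Put $\sigma'=\Jac_{[B_j,-A_j]}\sigma$. By (J1) and Lemma \ref{lem:word},
\begin{align*}
\Jac_{[B_j,-A_j]}(\Sigma\rtimes\sigma)&=\Sigma\rtimes\sigma'&&(j\ne i),\\
\Jac_{[B+1,-A-1]}(\Sigma\rtimes\sigma)&=[B+2,A]\rtimes\sigma'&&(j=i).
\end{align*}
Indeed, in the first line the last letter must come from $\sigma$, and then so must all the others. In the second line the two outer letters must come from the two ends of $\Sigma$, and the rest from $\sigma$. The segment $[B+2,A]$ is read as empty if $b_i=2$.

Write the right side as $\Sigma'\rtimes\sigma'$. It contains $\pi((\mE^+)^-)$. Apply $\Jac_{\Sigma'}$. The induction hypothesis and \eqref{eq:leib} give $\sigma'=\pi(\mE^-)$. Hence $\sigma=\pi(\mE)$ by Lemma \ref{lem:der}.
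\end{proof}

\subsection{General case}

\begin{proposition}\label{prop:np}
Let $\pi\in\Pi_{\psi_\gp}$, and let $\chi$ be a sum of blocks none of which has good parity. Then $Y_\chi=\tau_\chi\rtimes\pi$ is irreducible, and it determines $\pi$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:inf}, no letter on the cuspidal lines of $\chi$ or $\chi^\vee$ can come from $\pi$ in (J1). So for a full word $w$ of $\tau_\chi$, $\Jac_wY_\chi$ is a positive multiple of $\pi$. This proves the last assertion. Note also that $Y_\chi$ is unitary, hence semisimple.

\emph{Reduction to self-dual $\rho$.} Write $\chi=\chi_1\oplus\chi_2$, where $\chi_1$ collects the blocks with $\rho\not\cong\rho^\vee$. Replacing blocks by their duals, we may assume that $\rho$ and $\rho^\vee$ do not both occur in $\chi_1$. Let $w$ be a full word of $\tau_{\chi_1}$, of multiplicity $\mu$. Then $\Jac_wY_\chi=\mu Y_{\chi_2}$. If $Y_{\chi_2}$ is irreducible, every summand of $Y_\chi$ accounts for all of this, so $Y_\chi$ is irreducible. We may thus assume that $\chi_1=0$. The conclusion of Lemma \ref{lem:word} now holds for $Y_\chi$ on the lines of $\chi$, since a self-dual block supplies the same words from the left and from the right.

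\emph{Reduction to separated $\chi$.} Order the blocks by $B$. Let $\chi^+$ and $\Sigma$ be as in Proposition \ref{prop:ops}(1). Only block $i$ covers $\Sigma$. So $Y_{\chi^+}$ is $\Sigma$-clean, and $\Sigma$ can come only from the first row of that block, on the left, or from its last row, on the right. Hence $\Jac^2_\Sigma Y_{\chi^+}=2Y_\chi$ and $\Jac_\Sigma^3Y_{\chi^+}=0$. By Lemma \ref{lem:der}, if $Y_{\chi^+}$ is irreducible then so is $Y_\chi$.

\emph{The separated case.} We use induction on $\dim\chi$. Let $(\rho,A,B)$ be the highest block for some $\rho$, and let $\Sigma=[B,-A]_\rho$. Let $\chi^-$ have $(\rho,A-1,B+1)$ in its place, or nothing if $A-B\le1$. Then $Y_{\chi^-}$ is irreducible.

Suppose that $A=B$, and write $Y_{\chi^-}=L(\Delta_1,\dots,\Delta_k;\pi_0)$. By Lemma \ref{lem:inf}, no $\Delta_j$ is linked to $\Sigma$. So $Y_\chi=\Sigma\rtimes Y_{\chi^-}$ embeds in $\Delta_1\times\cdots\times\Delta_k\rtimes(\Sigma\rtimes\pi_0)$. This is a standard module, because $\Sigma\rtimes\pi_0$ is irreducible by (E1) and (E2). Being semisimple, $Y_\chi$ is irreducible.

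Suppose that $A>B$, and let $\sigma$ be a constituent of $Y_\chi$. By Lemma \ref{lem:inf}, $-A$ is the lowest letter of $\lambda(\sigma)$ on its line, and it occurs twice. So the L-parameter of $\sigma$ has two segments of the form $[x,-A]_\rho$. Each is either a segment of the Langlands data, or is $[A,-A]_\rho$ and splits off the tempered part by (E1). In both cases it may be put first, so it is a word of $Y_\chi$. As in \S\ref{sec:nontemp}, this forces $x=B$. Thus $\sigma\into\Sigma^2\rtimes\sigma'$ for some $\sigma'$, and $\Jac_\Sigma^2\sigma$ has length at least two. On the other hand, $\Sigma$ can come only from the two outer columns of the highest block. So $\Jac_\Sigma^2Y_\chi=2Y_{\chi^-}$ has length two, and $Y_\chi$ has only one constituent.
\end{proof}

Together with (E1), this proves Theorem \ref{thm:B}. With Theorem \ref{thm:gp} it also gives:

\begin{corollary}\label{cor:mf}
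Every packet $\Pi_\psi$ is a set.
\end{corollary}

\section{Adams conjecture}\label{sec:adams}

\subsection{Theta correspondence}

Fix a large even $\alpha$. For each $n$, pair $\Mp(2n)$ with $\mathrm O(V)$, where $\dim V=2n+1+\alpha$. A representation of $\mathrm O(V)$ is said to lie in a packet if its restriction to $\SO(V)$ does. Write $\Theta$ and $\theta$ for the big and small theta lifts, in either direction. We use the following.

\begin{enumerate}
\item[(T1)] Howe duality \cite{GT16}: if $\Theta(\pi)\ne0$, it has a unique irreducible quotient $\theta(\pi)$, and $\theta(\theta(\pi))=\pi$. The lift from $\Mp(2n)$ is non-zero for large $\alpha$.
\item[(T2)] Suppose that $\pi\into\tau\rtimes\pi'$, with all three representations irreducible, and that $\alpha$ is large relative to the exponents of $\tau$. Then $\Theta(\pi)$ is a quotient of $\tau^\vee\rtimes\Theta(\pi')$. This holds in both directions, by Kudla's filtration \cite{Kud86}, \cite[\S5]{AG17}: every piece except the bottom one involves a letter $|\cdot|^{(1\pm\alpha)/2}$.
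\item[(T3)] If $\pi(\phi,\eta)$ is a discrete series with $\prod_i\eta_i=1$, then its lift has the L-parameter associated with $\phi_\alpha$ \cite[Theorems 1.2, 1.3]{AG17}. It therefore lies in $\Pi_{\phi_\alpha}$ \cite[Proposition 7.4.1]{Art13}.
\end{enumerate}

The next lemma is in the manner of Baki\'c and Hanzer \cite[\S4]{BH22}; a version appears in \cite[\S2.7]{Che26}.

\begin{lemma}\label{lem:theta}
In the situation of \textup{(T2)}, let $\pi$ be a representation of $\Mp(2n)$ with $\theta(\pi)\ne0$. Suppose that $\Jac_w\pi$ is a multiple of $\pi'$ for some full word $w$ of $\tau$. Then $\theta(\pi)\into\tau\rtimes\theta(\pi')$.
\end{lemma}

\begin{proof}
Let $*$ be the contragredient followed by the MVW involution. It fixes irreducible representations and turns (T2) into $\theta(\pi)\into\tau\rtimes\Theta(\pi')^*$. Hence $\theta(\pi)\into\tau\rtimes\sigma$ for some irreducible $\sigma$. Going back, we get $\pi\into\tau\rtimes\Theta(\sigma)^*$. So the Jacquet module of $\pi$ has a non-zero map to $\tau\otimes\Theta(\sigma)^*$, whose image contains the socle $\tau\otimes\theta(\sigma)$. Thus $\theta(\sigma)=\pi'$, and $\sigma=\theta(\pi')$.
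\end{proof}

\subsection{Proof of Theorem \ref{thm:D}}

Only finitely many parameters and segments occur below, so one bound on $\alpha$ serves for all of them. Let $P_\psi$ be the sum of the members of the packet $\Pi_{\psi_\alpha}$ of $\SO(V)$. It is the endoscopic transfer of the product of stable characters attached to $s=s_{\psi_\alpha}$ \cite[Theorem 2.2.1]{Art13}. This transfer satisfies (E3) without the central characters \cite[\S6]{Xu17a}. In particular $P_\psi=\tau_{\psi_\np}\rtimes P_{\psi_\gp}$, and Lemma \ref{lem:word} applies to $P_\psi$ in good parity.

The added block has $B=(1-\alpha)/2$, so it covers none of our segments. Thus \eqref{eq:stable} still holds after adding it. In the situations (1) and (2) of Proposition \ref{prop:ops}, we obtain respectively
\begin{equation}\label{eq:so}
\Jac_\Sigma P_{\psi^+}=P_\psi,\qquad\Jac_\Sigma P_\psi=P_{\psi^-}.
\end{equation}
The signs are $+$ because both sides are representations. As before, the representations on the left are $\Sigma$-simple.

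Say that $\pi\in\Pi_\psi$ \emph{lifts well} if $\theta(\pi)\le P_\psi$. Lemma \ref{lem:theta} gives three rules.
\begin{enumerate}
\item[(a)] If $\pi\in\Pi_{\psi_\gp}$ lifts well, so does $\tau_{\psi_\np}\rtimes\pi$.
\item[(b)] If $\pi^+\in\Pi_{\psi^+}$ lifts well and $\pi=\Jac_\Sigma\pi^+\ne0$, then $\pi$ lifts well. Indeed, $\theta(\pi)\le\Jac_\Sigma\theta(\pi^+)\le P_\psi$.
\item[(c)] If $\pi\in\Pi_\psi$, and $\Jac_\Sigma\pi\in\Pi_{\psi^-}$ lifts well, then $\pi$ lifts well. This follows from \eqref{eq:so} and Corollary \ref{cor:mult} for $\SO(V)$.
\end{enumerate}
By \S\S\ref{sec:ddr} and \ref{sec:general}, these rules reduce the theorem to a discrete series $\pi=\pi(\phi,\eta)$. By (T3), we may assume that $\prod_i\eta_i=-1$. By (b), we may raise all blocks with $\rho=\triv$, and so assume that $\phi$ does not contain $\triv\otimes r(2)$.

Put $\phi^+=\phi\oplus\triv\otimes r(2)$ and $\pi^+=\pi(\phi^+,(\eta,-1))$. Then $\pi^+$ lifts well by (T3). Let $\Sigma$ be the single letter $|\cdot|^{1/2}$. The proof of \eqref{eq:stable} applies to $\Sigma$, with the new block disappearing, and positivity again fixes the signs. It gives $\Jac_\Sigma P_{\phi^+}=P_\phi$. Since $\epsilon(\triv\otimes r(2))=-1$, it also gives $\Jac_\Sigma T_{\phi^+,(s,s_0)}=s_0T_{\phi,s}$. Hence $\Jac_\Sigma\pi^+=\pi$ by \eqref{eq:def}, and $\pi^+\into\Sigma\rtimes\pi$ by (J2). The argument of (b) now shows that $\pi$ lifts well. \qed

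\begin{thebibliography}{AGIKMS}
\bibitem[AG17]{AG17} H.~Atobe and W.~T.~Gan, \emph{Local theta correspondence of tempered representations and Langlands parameters}, Invent. Math. 210 (2017).
\bibitem[AGIKMS]{AGIKMS} H.~Atobe, W.~T.~Gan, A.~Ichino, T.~Kaletha, A.~M\'inguez and S.~W.~Shin, \emph{Local intertwining relations and co-tempered $A$-packets of classical groups}, arXiv:2410.13504.
\bibitem[AM23]{AM23} H.~Atobe and A.~M\'inguez, \emph{The explicit Zelevinsky--Aubert duality}, Compos. Math. 159 (2023).
\bibitem[Art13]{Art13} J.~Arthur, \emph{The endoscopic classification of representations: orthogonal and symplectic groups}, AMS Colloq. Publ. 61, 2013.
\bibitem[Ato22]{Ato22} H.~Atobe, \emph{Construction of local $A$-packets}, J. reine angew. Math. 790 (2022).
\bibitem[BH22]{BH22} P.~Baki\'c and M.~Hanzer, \emph{Theta correspondence and Arthur packets: on the Adams conjecture}, arXiv:2211.08596.
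\bibitem[BJ13]{BJ13} D.~Ban and C.~Jantzen, \emph{The Langlands quotient theorem for finite central extensions of $p$-adic groups}, Glas. Mat. 48 (2013).
\bibitem[Che24]{FC24} F.~Chen, \emph{Commutation of transfer and Aubert--Zelevinski involution for metaplectic groups}, arXiv:2410.02481.
\bibitem[Che26]{Che26} J.~Chen, \emph{Construction of local Arthur packets for metaplectic groups and the Adams conjecture}, arXiv:2603.11602.
\bibitem[GS12]{GS12} W.~T.~Gan and G.~Savin, \emph{Representations of metaplectic groups I: epsilon dichotomy and local Langlands correspondence}, Compos. Math. 148 (2012).
\bibitem[GT16]{GT16} W.~T.~Gan and S.~Takeda, \emph{A proof of the Howe duality conjecture}, J. Amer. Math. Soc. 29 (2016).
\bibitem[HLL26]{HLL26} A.~Hazeltine, B.~Liu and C.-H.~Lo, \emph{The intersection of local Arthur packets for even orthogonal groups and applications}, arXiv:2609.27261.
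\bibitem[HM10]{HM10} M.~Hanzer and G.~Mui\'c, \emph{Parabolic induction and Jacquet functors for metaplectic groups}, J. Algebra 323 (2010).
\bibitem[KL12]{KL12} A.~Kret and E.~Lapid, \emph{Jacquet modules of ladder representations}, C. R. Math. 350 (2012).
\bibitem[Kud86]{Kud86} S.~Kudla, \emph{On the local theta-correspondence}, Invent. Math. 83 (1986).
\bibitem[Li24]{Li24} W.-W.~Li, \emph{Arthur packets for metaplectic groups}, arXiv:2410.13606.
\bibitem[Luo20]{Luo20} C.~Luo, \emph{Endoscopic character identities for metaplectic groups}, J. reine angew. Math. 768 (2020).
\bibitem[M\oe06]{Moe06} C.~M\oe glin, \emph{Sur certains paquets d'Arthur et involution d'Aubert--Schneider--Stuhler g\'en\'eralis\'ee}, Represent. Theory 10 (2006).
\bibitem[M\oe09]{Moe09} C.~M\oe glin, \emph{Paquets d'Arthur discrets pour un groupe classique $p$-adique}, Contemp. Math. 489 (2009).
\bibitem[M\oe11]{Moe11} C.~M\oe glin, \emph{Conjecture d'Adams pour la correspondance de Howe et filtration de Kudla}, Adv. Lect. Math. 19 (2011).
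\bibitem[MW06]{MW06} C.~M\oe glin and J.-L.~Waldspurger, \emph{Sur le transfert des traces d'un groupe classique $p$-adique \`a un groupe lin\'eaire tordu}, Selecta Math. 12 (2006).
\bibitem[Xu17a]{Xu17a} B.~Xu, \emph{On the cuspidal support of discrete series for $p$-adic quasisplit $Sp(N)$ and $SO(N)$}, Manuscripta Math. 154 (2017).
\bibitem[Xu17b]{Xu17b} B.~Xu, \emph{On M\oe glin's parametrization of Arthur packets for $p$-adic quasisplit $Sp(N)$ and $SO(N)$}, Canad. J. Math. 69 (2017).
\bibitem[Xu21]{Xu21} B.~Xu, \emph{A combinatorial solution to M\oe glin's parametrization of Arthur packets for $p$-adic quasisplit $Sp(N)$ and $O(N)$}, J. Inst. Math. Jussieu 20 (2021).
\bibitem[Zel80]{Zel80} A.~Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II}, Ann. Sci. \'Ec. Norm. Sup\'er. 13 (1980).
\end{thebibliography}

\end{document}
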